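\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of graphical translators]
{A Short Proof of the Classification of Graphical Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Ilmanen, Mart\'in and White classified the complete translating
graphs in $\RR^3$. We give a short proof of their theorem by comparing
translators at points where their gradients agree. The theorems of
Spruck--Xiao, Wang and Shahriyari that the original proof relies on are
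not assumed; they are recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

A surface $M\subset\RR^3$ is called a {\bf translator} if the surfaces
$M+t\,\ee_3$ move by mean curvature. For the graph of a function $u$ on a
connected open set $\Omega\subset\RR^2$, the condition is
\begin{equation}\label{pde}
 (1+u_y^2)u_{xx}-2u_xu_yu_{xy}+(1+u_x^2)u_{yy}=1+u_x^2+u_y^2 .
\end{equation}
Solutions of \eqref{pde} will be called translators too. Such a function is
{\bf complete} if the induced metric on its graph is complete, and
{\bf strictly convex} if $D^2u>0$. Translating $u$ means translating its
graph in $\RR^3$. (In \cite{HIMW} the surfaces move downward. To pass to that
convention, replace $u$ by $-u$.)

Two kinds of examples are classical. Throughout the paper, the numbers
$\tau$, $\lambda$ and $b$ are related by
\[
 \lambda=\sqrt{1+\tau^2},\qquad b=\pi\lambda/2 .
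\]
The {\bf grim reapers} are the functions
\[
 G_\tau(x,y)=\tau x-\lambda^2\log\cos(y/\lambda),\qquad |y|<b,
\]
together with their translates and their rotations about vertical axes.
They are {\bf tilted} when $\tau\neq0$. Observe that $DG_\tau=(\tau,q)$
exactly on the line $y=\psi_\tau(q)$, where
\[
 \psi_\tau(q)=\lambda\arctan(q/\lambda).
\]
The {\bf bowl soliton} \cite{AW,CSS} is the rotationally symmetric translator
$u^\infty:\RR^2\to\RR$ with $u^\infty(0)=0$.

Our purpose is to give a new proof of \cite[Theorem~1.1]{HIMW}:

\begin{theorem}\label{main}
Each strip $\RR\times(-b,b)$ with $b>\pi/2$ is the domain of a complete,
strictly convex translator $u^b$, and of only one up to translation. After a
translation and a rotation about a vertical axis, every complete translating
graph in $\RR^3$ is one of the $u^b$, one of the $G_\tau$, or the bowl soliton.
\end{theorem}

The translators $u^b$ are known as {\bf $\Delta$-wings}.

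Let us recall how the theorem has been proved until now. The argument in
\cite{HIMW} builds on four earlier results: the convexity theorem of Spruck and
Xiao \cite[Theorem~1.1]{SX}, their theorem on the asymptotics and symmetry of
translators over strips \cite[Theorem~1.5]{SX}, Shahriyari's list of possible
domains \cite{Sh}, and Wang's theorem that an entire convex translator is the
bowl \cite{W}. It then constructs the $\Delta$-wings, proves uniqueness among
symmetric translators, removes the symmetry assumption by Morse theory and a
continuity argument, and excludes halfplanes by moving planes. Some parts have
other proofs. Bourni, Langford and Tinaglia constructed the $\Delta$-wings with
barriers \cite{BLT1}. The notes \cite[\S6]{notes} streamline the proof of
convexity. Wang's theorem can be deduced from his blow-down analysis together
with a theorem of Haslhofer \cite{Ha}; see \cite[\S8]{BLT2}.

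We assume none of these results. Our main tool is the function $Y(P)$, the
$y$-coordinate of the point at which a strictly convex translator has
gradient $P$. The simplifications are as follows.
\begin{enumerate}
\item For two translators over the same strip, the functions $Y$ have the same
boundary values. Uniqueness then follows from the maximum principle, with no
use of symmetry (Section~\ref{unique-section}).
\item Every strictly convex translator whose domain is not a strip is shown to
be the bowl by rotating one wide $\Delta$-wing and computing a winding number
(Section~\ref{bowl-section}). This takes the place of Wang's theorem,
Shahriyari's theorem and the halfplane theorem. It needs no blow-down and no
growth estimate.
\item Convexity follows from a bound on $|A|/H$ and the strong maximum
principle, without the Omori--Yau principle (Theorem~\ref{convex}).
\end{enumerate}

Several ideas are borrowed. The maximum principle for $|A|^2/H^2$ goes back to
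Huisken and was applied to translators in \cite{MSS}. Wang \cite{W} used the
Legendre transform of \eqref{pde} to construct examples.
Proposition~\ref{image} condenses arguments from \cite{SX} and
\cite[\S6]{HIMW}; the maximum principle for $\eta W$ in its proof is due to
Spruck and Xiao. The lower barrier in Section~\ref{exist-section} is a variant
of one in \cite{BLT1}, and bounding a gradient by that of a one-dimensional
solution is a familiar device (see \cite{Kr}). The equality of the functions
$Y$ in (1) appears, with a different proof, as the intermediate result
\cite[Corollary~5.2]{HIMW}. Lemma~\ref{contact} uses Rad\'o's level set
argument, as does \cite[\S5]{HIMW}. Index arguments that compare surfaces at
points with the same normal go back to Alexandrov and Hopf; see \cite{GM} for a
general version for spheres.

\section{Preliminaries}

We use textbook elliptic theory \cite{GT}, the analyticity of solutions of
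\eqref{pde}, and the following three classical facts.
\begin{enumerate}
\item[(A)] (Schoen \cite{Sc}.) Suppose that a closed intrinsic ball of radius
$r$ in a two-sided stable minimal surface in a $3$-manifold is compact. Then
the second fundamental form at its center is bounded in terms of $r$ and the
local ambient geometry.
\item[(B)] (Stoker \cite{St}.) A complete, connected surface in $\RR^3$ with
positive Gauss curvature is the boundary of a convex set.
\item[(C)] (\cite[Theorem~26.5]{Ro}.) Let $u$ be smooth on a convex open set
$\Omega$, with $D^2u>0$ and with $u\to\infty$ at each point of
$\partial\Omega$. Then $Du$ is a diffeomorphism onto a convex open set
$\Omega^*$. Its inverse is $Dv$, where
$v(P)=\sup_{\xi\in\Omega}(P\cdot\xi-u(\xi))$ is the Legendre transform, and
$|Dv|\to\infty$ at each point of $\partial\Omega^*$.
\end{enumerate}
By analyticity, two complete translators that agree on an open set coincide.

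Let $M$ be the graph of a translator $u$. Write $z$ for the height function and
$A$ for the shape operator with respect to the upward normal $\nu$, and put
$W=\sqrt{1+|Du|^2}$. Equation \eqref{pde} says that
$H=\tr A=\langle\nu,\ee_3\rangle=1/W$. With $L=\Delta+\nabla_{\nabla z}$, we
have the standard identities (see \cite{MSS,SX})
\begin{equation}\label{identities}
\begin{gathered}
 |\nabla z|^2=1-H^2,\qquad \Div A=\nabla H=-A\nabla z,\\
 Lx=Ly=0,\qquad LA=-|A|^2A,\qquad LH=-|A|^2H .
\end{gathered}
\end{equation}

\begin{lemma}\label{curvature}
There is a universal constant $C$ such that $|A|\le CH$ and
$|\nabla H|\le CH$ at every point of $M$ whose closed intrinsic unit ball is
compact.
\end{lemma}

\begin{proof}
Translate the point to the origin. The surface is minimal for Ilmanen's metric
$e^z\delta_{ij}$ \cite{Il}, and it is stable because vertical translation gives
a positive Jacobi field. By (A), $|A|$ is universally bounded on the ball of
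radius $1/2$. Hence near the origin, $M$ is a graph over a disk of fixed size
in its tangent plane, with bounds on all derivatives. The Harnack inequality
and the interior estimates for $LH=-|A|^2H$ now give
$|A\nabla z|=|\nabla H|\le CH$ at the origin.

If $|\nabla z|\ge1/2$, this bounds one row of $A/H$ in a suitable orthonormal
frame, and $\tr(A/H)=1$ bounds the remaining entry. If $|\nabla z|<1/2$, then
$H>1/2$ and the bound on $|A|$ suffices.
\end{proof}

\begin{lemma}\label{compact}
Let $u_k:\Omega_k\to\RR$ be translators with $u_k(0)=0$ and $|Du_k(0)|$
bounded. Suppose that the closed intrinsic ball of radius $R_k+1$ about the
origin in the graph of $u_k$ is compact, where $R_k\to\infty$. Then there is a
complete translator $u:\Omega\to\RR$ with $0\in\Omega$ such that, along a
subsequence, each compact subset of $\Omega$ eventually lies in $\Omega_k$ and
$u_k\to u$ smoothly on it.
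\end{lemma}

\begin{proof}
Let $d_k$ be the intrinsic distance from the origin, regarded as a function on
$\Omega_k$. Where $d_k\le R_k$, Lemma~\ref{curvature} gives
$|Dd_k|\le W_k\le W_k(0)e^{Cd_k}$. Thus the functions
$(e^{-Cd_k}-e^{-CR_k})^+$, extended by zero, are uniformly Lipschitz on
$\RR^2$. Let $h$ be a subsequential limit, and let $\Omega$ be the component of
$\{h>0\}$ containing $0$. On compact subsets of $\Omega$ the $d_k$ are bounded,
and hence so are $u_k$ and $W_k$. By elliptic estimates, a subsequence
converges smoothly to a translator $u$ on $\Omega$.

A path of finite length $\ell$ starting at the origin in the graph of $u$
projects into a bounded part of the closed set
$\Omega\cap\{h\ge e^{-C\ell}\}$. So it does not diverge, and $u$ is complete.
\end{proof}

\begin{theorem}[Spruck--Xiao]\label{convex}
A complete translator $u$ is either strictly convex or a grim reaper.
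\end{theorem}

\begin{proof}
Let $T=A/H$. Since $\tr T=1$, we have $T^2-T=-(\det T)\,\mathrm{Id}$ and
$|T|^2=1-2\det T$. By \eqref{identities}, $\nabla\log H=-T\nabla z$ and
\begin{equation}\label{T}
 \Delta T+\nabla_VT=0,\qquad \Div T=-(\det T)\nabla z,
\end{equation}
where $V=\nabla z-2T\nabla z$. The first equation gives
$(\Delta+\nabla_V)|T|^2=2|\nabla T|^2$. By the strong maximum principle, a
solution of \eqref{T} whose norm attains its maximum is parallel.

By Lemma~\ref{curvature}, $m=\sup|T|^2$ is finite. Suppose that $m>1$. Choose
points at which $|T|^2\to m$ and translate them to the origin. Along a
subsequence, disks of fixed size about these points converge smoothly to a
surface $M'$, possibly vertical, on which $H=\langle\nu,\ee_3\rangle$. Since
$T$ and $V$ are bounded, elliptic estimates for \eqref{T} bound all derivatives
of $T$. So we may assume that $T$ converges to a solution $T'$ of \eqref{T} on
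$M'$. Its norm is greatest at the origin, so $T'$ is parallel and
$\det T'=(1-m)/2\neq0$. The second equation in \eqref{T} then gives
$\nabla z\equiv0$ on $M'$. This is absurd, since a horizontal plane is not a
translator.

Thus $m\le1$, that is, $A\ge0$. If $\det A$ vanishes somewhere, then $|T|$
attains its maximum, so $T$ is parallel of rank one. A local unit vector field
$E$ in its kernel satisfies $\nabla E=0$ and $AE=0$, so it is constant in
$\RR^3$. After a rotation, $u_x$ is therefore equal to a constant $\tau$ on an
open set. There \eqref{pde} reduces to $u_{yy}=1+u_y^2/\lambda^2$, so $u$ is a
translate of $G_\tau$.
\end{proof}

\section{The Gradient Image}

Let $u:\Omega\to\RR$ be a complete, strictly convex translator. By (B), its
epigraph is closed and convex, so (C) applies. For $P=(p,q)\in\Omega^*$, put
\[
 Y(P)=v_q(P),\qquad B(P)=(D^2v(P))^{-1}.
\]
These are the values of $y$ and of $D^2u$ at the point where $Du=P$. We write
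$I$ for the projection of $\Omega$ to the $y$-axis.

Equation \eqref{pde} now reads
\begin{equation}\label{trace}
 \tr(aB)=1,\qquad\text{where}\quad
 a(P)=\mathrm{Id}-\frac{P\otimes P}{1+|P|^2}>0 .
\end{equation}
Hence $aB$ has eigenvalues $k$ and $1-k$ for some $k\in(0,1)$, and
$a^{-1}(D^2v-a)$ has eigenvalues $(1-k)/k$ and $k/(1-k)$. Consequently
\begin{equation}\label{MA}
 D^2v-a>0,\qquad \det(D^2v-a)=\det a .
\end{equation}
In particular,
\begin{equation}\label{monotone}
 Y_q(p,q)>\frac{1+p^2}{1+p^2+q^2}=\psi_p'(q).
\end{equation}
Integrating in $q$, we find that
\begin{equation}\label{width}
 |I|>\pi\sqrt{1+p^2}\qquad\text{whenever }\{p\}\times\RR\subset\Omega^* .
\end{equation}

\begin{proposition}\label{image}
Suppose that $\Omega^*\neq\RR^2$. Then, after a rigid motion of $\RR^2$,
\[
 \Omega=\RR\times(-b,b)\quad\text{and}\quad\Omega^*=(-\tau,\tau)\times\RR
\]
for some $\tau>0$. Moreover, $Y$ and $B$ extend continuously to
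$\overline{\Omega^*}$, with
\begin{equation}\label{boundary}
 Y(\pm\tau,q)=\psi_\tau(q),\qquad B(\pm\tau,q)\,\ee_1=0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1}: {\em Limits at $\partial\Omega^*$.}
Let $P_k\in\Omega^*$ tend to $P\in\partial\Omega^*$. Recenter $u$ at $Dv(P_k)$,
that is, translate the corresponding point of the graph to the origin. By
Lemma~\ref{compact}, a subsequence converges to a complete translator whose
gradient image contains $P$ and lies in $\overline{\Omega^*}$. As $\Omega^*$ is
convex, that image is not open. By Theorem~\ref{convex}, the limit is a grim
reaper, and so the image is a line.

A closed convex set containing a line is a union of parallel lines. After a
rotation, therefore, $\Omega^*=(\sigma,\tau)\times\RR$ with
$-\infty\le\sigma<\tau<\infty$. If $P=(\tau,q)$, the line must be $\{p=\tau\}$.
This determines the limit, so no subsequence is needed:
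\begin{equation}\label{limit}
\begin{gathered}
 \text{if $P_k\to(\tau,q)$, then $u$ recentered at $Dv(P_k)$}\\
 \text{converges to $G_\tau$ recentered at $(0,\psi_\tau(q))$.}
\end{gathered}
\end{equation}

{\bf Step 2}: {\em $|I|\le2b$.}
Since $u_x<\tau$ and $u\to\infty$ at $\partial\Omega$, translations in the
positive $x$-direction map $\Omega$ into itself. The curve $p\mapsto Dv(p,0)$,
on which $u_y=0$, is a graph $y=\gamma(x)$ because $v_{pp}>0$. As $p\to\tau$,
we have $\gamma'=-u_{xy}/u_{yy}\to0$ by \eqref{limit}. Since $|Dv|\to\infty$,
it follows that $x\to\infty$. By \eqref{limit} again,
\begin{equation}\label{Wlimit}
 \lim_{x\to\infty}W(x,\gamma(x)+s)=\lambda\sec(s/\lambda)
 \qquad\text{for }|s|<b .
\end{equation}

Fix $c\in I$. Choose $s_0\in(0,b)$ and $x_0$ so that $(x_0,c)\in\Omega$ and
\[
 W(x,\gamma(x))\le2\lambda,\qquad W(x,\gamma(x)+s_0)\ge4\lambda
 \qquad\text{for }x\ge x_0 .
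\]
For $\epsilon>0$, let
\[
 \eta=c-y-\epsilon(x-x_0),\qquad
 K=\{x\ge x_0,\ y\ge\gamma(x),\ \eta\ge0\}.
\]
The set $K$ lies in $\Omega$ by convexity, and it is compact because
$\gamma'\to0$. Suppose that $\eta W$ has a positive maximum $\mu$ on $K$. The
maximum is not attained in the interior, for there $\mu H-\eta$ would have a
local minimum, whereas $L(\mu H-\eta)=-\mu|A|^2H<0$. If it is attained on
$\{x=x_0\}$, then $\mu$ is bounded independently of $\epsilon$. If it is
attained at $(x,\gamma(x))$, then at that point either $\eta\le s_0$ or, by
comparison with $(x,\gamma(x)+s_0)\in K$, we have
$2\lambda\eta\ge4\lambda(\eta-s_0)$. Either way $\eta\le2s_0$, and so
$\mu\le4\lambda s_0$.

Letting $\epsilon\to0$, we see that $(c-y)W$ is bounded above on
$\Omega\cap\{x\ge x_0,\ y\ge\gamma(x)\}$. Put $y=\gamma(x)+s$, let
$x\to\infty$, and then let $s\to b$. By \eqref{Wlimit},
\[
 c\le\liminf_{x\to\infty}\gamma(x)+b .
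\]
The same argument applied to $u(x,-y)$ gives $c'\ge\limsup\gamma-b$ for every
$c'\in I$. Hence $|I|\le2b$.

{\bf Step 3}: {\em Boundary values.}
Let $P_k\to(\tau,q)$. By \eqref{limit}, for each $s\in(-b,b)$ the number
$Y(P_k)-\psi_\tau(q)+s$ eventually lies in $I$. In view of Step~2, we can
translate so that $I=(-b,b)$, and then $Y(P_k)\to\psi_\tau(q)$. Also
$B(P_k)\to D^2G_\tau(0,\psi_\tau(q))$, a matrix that annihilates $\ee_1$.

By \eqref{width}, $\sigma$ is finite, so everything above applies to $u(-x,y)$
as well. Thus $|I|=\pi\sqrt{1+\sigma^2}$, which forces $\sigma=-\tau$. We also
obtain the boundary values on $\{p=-\tau\}$, and the invariance of $\Omega$
under all translations in $x$.
\end{proof}

Let $Q_\tau=[-\tau,\tau]\times[-\infty,\infty]$, regarded as a compact
rectangle.

\begin{corollary}\label{rectangle}
Suppose that $u$ and $\tau$ are as in Proposition~\ref{image}, or that
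$\Omega^*=\RR^2$ and $\tau>0$ is arbitrary. Then $Y$ extends to a continuous
map $Q_\tau\to[-\infty,\infty]$ that equals $\sup I$ on the top edge and
$\inf I$ on the bottom edge.
\end{corollary}

\begin{proof}
For every $(x,y)\in\Omega$ we have $v(p,q)\ge px+qy-u(x,y)$. So on each line
$\{p\}\times\RR$ in $\Omega^*$, the increasing function $Y=v_q$, whose values
lie in $I$, tends to $\sup I$ as $q\to\infty$ and to $\inf I$ as
$q\to-\infty$. On $\partial\Omega^*$ the same holds by \eqref{boundary}. By
Dini's theorem, the convergence is uniform for $|p|\le\tau$.
\end{proof}

\section{Existence of $\Delta$-Wings}\label{exist-section}

\begin{theorem}\label{exist}
For each $b>\pi/2$ there is a complete, strictly convex translator
$u^b:\RR\times(-b,b)\to\RR$ that is even in $x$ and in $y$, vanishes at the
origin, and satisfies
\begin{equation}\label{slope}
 0\le u^b_y\le\lambda\tan(y/\lambda)\qquad\text{for }y\ge0 .
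\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1}: {\em Dirichlet problems.}
Take $\tau>0$. The function
\[
 \phi=\lambda^2\log\cosh(\tau x/\lambda^2)-\lambda^2\log\cos(y/\lambda)
\]
is proper and strictly convex on the strip. It satisfies $|\phi_x|<\tau$,
$\phi_{xx}=(\tau^2-\phi_x^2)/\lambda^2$ and $\phi_{yy}=1+\phi_y^2/\lambda^2$.
So for $\phi$, the left side of \eqref{pde} exceeds the right side by
$\phi_{xx}>0$.

Let $\Omega_k=\{\phi<k\}$. Suppose that $u$ vanishes on $\partial\Omega_k$ and
solves $\tr(a(Du)D^2u)=t$ in $\Omega_k$, where $0\le t\le1$. By comparison,
$\phi-k\le u\le0$. Hence
\begin{equation}\label{edge}
 Du=\theta\,D\phi\quad\text{on $\partial\Omega_k$, with }0\le\theta\le1 .
\end{equation}
The first derivatives of $u$ satisfy the maximum principle, so we have a $C^1$
bound independent of $t$. The Leray--Schauder method \cite[Theorem~13.8]{GT}
therefore gives a translator $u=u_k$ on $\overline{\Omega_k}$ with zero
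boundary values. It is unique, and hence even in $x$ and in $y$. By
\eqref{edge} and the maximum principle, $|u_x|<\tau$ everywhere and $u_y\ge0$
for $y\ge0$.

{\bf Step 2}: {\em $u_k$ satisfies \eqref{slope}.}
By \eqref{edge} and evenness, $\psi_\tau(u_y)-y\le0$ on the boundary of
$\Omega_k\cap\{y>0\}$. Suppose that this function has a positive maximum $c$
inside. Put $g(y)=\lambda\tan((y+c)/\lambda)$, so that $u_y-g$ has a local
maximum equal to $0$. At that point, writing $Du=(p,q)$, we have
\[
 q>0,\qquad u_{xy}=0,\qquad u_{yy}=g'=1+q^2/\lambda^2,\qquad
 g''=2q\,u_{yy}/\lambda^2 .
\]
Let $\kappa=1-(1+p^2)/\lambda^2$, which is positive. Equation \eqref{pde} gives
$(1+q^2)u_{xx}=\kappa q^2$, so $u_{xx}<\kappa$. Let
$\mathcal L=(1+q^2)\partial_{xx}-2pq\,\partial_{xy}+(1+p^2)\partial_{yy}$.
Differentiating \eqref{pde} in $y$ gives $\mathcal Lu_y=2q\,u_{yy}(1-u_{xx})$
at our point. Hence
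\[
 \mathcal L(u_y-g)=2q\,u_{yy}\,(\kappa-u_{xx})>0,
\]
which is impossible at a local maximum.

{\bf Step 3}: {\em The limit.}
Let $\chi=\epsilon\sqrt{1+x^2}-\lambda\log\cos(y/\lambda)$. For $\chi$, the
left side of \eqref{pde} is at most
$(1+\chi_y^2)\bigl(\epsilon+(1+\epsilon^2)/\lambda\bigr)$. Since $\lambda>1$,
we can fix $\epsilon>0$ so that this is less than the right side. By
comparison, and because $\chi$ is proper on the strip,
\[
 u_k(0)\le\chi(0)-\min_{\partial\Omega_k}\chi\longrightarrow-\infty .
\]
So the intrinsic distance from $(0,u_k(0))$ to the boundary of the graph tends
to infinity. By Lemma~\ref{compact}, a subsequence of $u_k-u_k(0)$ converges to
a complete translator $u^b$ on a subdomain of the strip. Its gradient is
bounded on $\{|y|\le b'\}$ for each $b'<b$, so by completeness its domain is
the whole strip. A grim reaper with a critical point has width $\pi<2b$, so
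$u^b$ is not a grim reaper. By Theorem~\ref{convex}, it is strictly convex.
\end{proof}

\section{Uniqueness of $\Delta$-Wings}\label{unique-section}

Call $P_0$ a {\bf saddle} of a function $f$ if there are four segments issuing
from $P_0$ on which, in cyclic order, $f-f(P_0)$ is alternately positive and
negative.

\begin{lemma}\label{saddle}
Let $u$ and $\tilde u$ be complete, strictly convex translators that are not
translates of each other. Then every critical point of $f=Y-\tilde Y$ in
$\Omega^*\cap\tilde\Omega^*$ is a saddle. In particular, $f$ has no local
maximum or minimum there.
\end{lemma}

\begin{proof}
Let $w=v-\tilde v$, $N=D^2v-a$ and $\tilde N=D^2\tilde v-a$. By \eqref{MA}, $w$
solves the linear elliptic equation
\[
 \tr\bigl(\cof(N+\tilde N)\,D^2w\bigr)=2(\det N-\det\tilde N)=0
\]
on the convex set $\Omega^*\cap\tilde\Omega^*$. Adding an affine function to
$v$ amounts to translating $u$, so $w$ is not affine. By analyticity, its
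Taylor series at any point $P_0$ has a first nonzero homogeneous term $h$ of
degree $m\ge2$. This term solves the equation with coefficients frozen at
$P_0$. Hence $h=\operatorname{Re}(c\,\zeta^m)$ with $c\ne0$, where $\zeta$ is
the image of $P-P_0$ under a real-linear isomorphism $\RR^2\to\mathbf C$. Since
$f=w_q$ and $\zeta_q$ is a nonzero constant,
\[
 f-f(P_0)=\operatorname{Re}(c'\zeta^{m-1})+O(|\zeta|^m),\qquad c'\neq0 .
\]
If $P_0$ is a critical point, then $m\ge3$, and so $P_0$ is a saddle.
\end{proof}

From now on, $Y^b$ and $B^b$ denote the functions $Y$ and $B$ of $u^b$, for
$\pi/2<b\le\infty$.

\begin{theorem}\label{unique}
Let $\pi/2<b<\infty$. Every complete, strictly convex translator $u$ on
$\RR\times(-b,b)$ is a translate of $u^b$.
\end{theorem}

\begin{proof}
By \eqref{width}, Proposition~\ref{image} applies to both $u$ and $u^b$. By
\eqref{boundary} and Corollary~\ref{rectangle}, $Y-Y^b$ is continuous on
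$Q_\tau$ and vanishes on $\partial Q_\tau$. So it has an interior maximum or
minimum, and the theorem follows from Lemma~\ref{saddle}.
\end{proof}

\section{Uniqueness of the Bowl Soliton}\label{bowl-section}

In this section, $u$ is a complete, strictly convex translator with
$\Omega^*=\RR^2$. We make no assumption about its domain. The bowl is one such
translator, by Theorem~\ref{convex} and Proposition~\ref{image}.

For $\pi/2<b<\infty$, consider the continuous map
$f=Y-Y^b:Q_\tau\to[-\infty,\infty]$. By Corollary~\ref{rectangle},
\eqref{monotone}, \eqref{boundary} and Lemma~\ref{saddle},
\begin{equation}\label{f}
\begin{gathered}
 \text{$f$ is constant on the top edge and on the bottom edge, is increasing}\\
 \text{on both vertical edges, and has no interior local extremum.}
\end{gathered}
\end{equation}

\begin{lemma}\label{contact}
$B\neq B^b$ at every point of $[-\tau,\tau]\times\RR$.
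\end{lemma}

\begin{proof}
On the lines $p=\pm\tau$, the matrix $B^b$ is singular and $B$ is not. Suppose
that $B=B^b$ at an interior point $P_0$. Then $P_0$ is a critical point of $f$,
and hence a saddle. Let $c=f(P_0)$. By \eqref{f}, every component of the
relatively open set $\{f>c\}\subset Q_\tau$ meets $\partial Q_\tau$, and
$\{f>c\}\cap\partial Q_\tau$ is connected. Therefore $\{f>c\}$ is connected.
Likewise $\{f<c\}$ is connected.

Joining the two segments at $P_0$ on which $f>c$, we obtain a Jordan curve
through $P_0$ in $\{f>c\}\cup\{P_0\}$. It separates the two segments on which
$f<c$, a contradiction.
\end{proof}

\begin{lemma}\label{wide}
As $b\to\infty$, $u^b\to u^\infty$ smoothly on compact sets. Consequently
$B^b\to B^\infty$ uniformly on compact sets.
\end{lemma}

\begin{proof}
The Legendre transform $v^\infty$ of the bowl is radial. Write
$|Dv^\infty|=\rho+\delta(\rho)$, where $\rho=|P|$. Then \eqref{MA} becomes
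\[
 \delta>0,\qquad
 \Bigl(\delta'+\frac{\rho^2}{1+\rho^2}\Bigr)\,\delta=\frac{\rho}{1+\rho^2}.
\]
It follows that $\liminf_{\rho\to\infty}\delta=0$, since otherwise
$\delta'\to-1$.

Now apply \eqref{f} to $f=Y^\infty-Y^b$. This function is odd in $q$, so it is
nonnegative on the boundary of the upper half of $Q_\tau$, and hence throughout
that half. Together with \eqref{slope}, this gives
\[
 \psi_\tau(q)\le Y^b\le Y^\infty\qquad\text{for }q\ge0 .
\]
Thus $|f|\le|Y^\infty-\psi_\tau(q)|$. On a disk $\{|P|\le\rho\}$ with
$\rho<\tau$, the function $|f|$ is greatest on the boundary. Since
$\psi_\tau(q)\to q$ locally uniformly as $b\to\infty$,
\[
 \limsup_{b\to\infty}\,\max_{|P|\le\rho}|Y^\infty-Y^b|
 \le\max_{|P|=\rho}|Y^\infty-q|=\delta(\rho).
\]
Hence $Y^b\to Y^\infty$ uniformly on compact sets.

Let $\hat u$ be any subsequential limit of the $u^b$ given by
Lemma~\ref{compact}. Then $\hat u(0)=0$ and $D\hat u(0)=0$, and the identity
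$Y^b(Du^b(x,y))=y$ passes to the limit:
\[
 Y^\infty(D\hat u(x,y))=y .
\]
Differentiate this at the origin, where
$D^2u^\infty=\frac12\mathrm{Id}$. We get $\hat u_{xy}(0)=0$ and
$\hat u_{yy}(0)=\frac12$, and then $\hat u_{xx}(0)=\frac12$ by \eqref{pde}. So
$\hat u$ is strictly convex by Theorem~\ref{convex}, and the identity says that
$\hat Y=Y^\infty$. By Lemma~\ref{saddle} and the normalization at the origin,
$\hat u=u^\infty$.
\end{proof}

\begin{theorem}\label{bowl}
A complete, strictly convex translator with $\Omega^*=\RR^2$ is a translate of
the bowl soliton.
\end{theorem}

\begin{proof}
It suffices to show that $B\equiv B^\infty$, for then $v-v^\infty$ is affine.
Suppose that $S_0=B(P_0)-B^\infty(P_0)\neq0$ for some $P_0$. Since $a>0$, a
nonzero symmetric $2\times2$ matrix $S$ with $\tr(aS)=0$ has negative
determinant. So $\det S_0<0$ by \eqref{trace}.

Take $b$ so large that $\tau>|P_0|$. For a unit vector $n$, let $R_n$ be the
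rotation that takes $\ee_1$ to $n$. We compare $u$ with the $\Delta$-wing
rotated by $R_n$, by setting
\[
 S(P,n)=B(P)-R_n\,B^b(R_n^{-1}P)\,R_n^{-1}\qquad\text{for }|P\cdot n|\le\tau .
\]
This matrix depends continuously on $(P,n)$. It is nonzero by
Lemma~\ref{contact} applied to $u\circ R_n$, and $\tr(aS)=0$. Hence it is
invertible. Therefore
\[
 F_t(n)=S\bigl((1-t)P_0+t\tau n,\;n\bigr)\,n,\qquad0\le t\le1,
\]
is a homotopy of maps from the unit circle to $\RR^2\setminus\{0\}$.

By \eqref{boundary}, $F_1(n)=B(\tau n)\,n$. This vector has positive inner
product with $n$, so $F_1$ has winding number $+1$. On the other hand, by
Lemma~\ref{wide} and the rotational symmetry of the bowl, $F_0(n)\to S_0\,n$
uniformly in $n$ as $b\to\infty$. Since $\det S_0<0$, the map $F_0$ has winding
number $-1$ when $b$ is large. This is a contradiction.
\end{proof}

\section{The Classification Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
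The first assertion is contained in Theorems~\ref{exist} and~\ref{unique}. For
the second, let $u$ be a complete translator other than a grim reaper. It is
strictly convex by Theorem~\ref{convex}. If $\Omega^*=\RR^2$, then $u$ is a
translate of the bowl soliton by Theorem~\ref{bowl}. Otherwise,
Proposition~\ref{image} shows that its domain is a strip of width $2b>\pi$. By
Theorem~\ref{unique}, a rotation and a translation then take $u$ to $u^b$.
\end{proof}

\end{document}
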